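\documentclass[aps,prb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Hysteresis in the Ferromagnetic Random Field Ising Model from an Arbitrary Initial State without Pinned Spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the exact zero-temperature response of the ferromagnetic random field Ising model on a Bethe lattice, for any finite sequence of field reversals, from an arbitrary initial configuration in which every spin is free to flip. Earlier solutions start from saturation or pin the initially up spins. If the configuration is unstable, the response depends on the order of its first relaxation; we solve the two extreme orders, which bound all others. The solution shows that with Gaussian fields the magnetization can jump on a lattice of coordination number three, where it cannot do so from saturation.
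\end{abstract}

\maketitle

\section{Introduction}

The slowly driven random field Ising model (RFIM) at zero temperature is a standard model of hysteresis and of disorder-induced critical behavior~\cite{sethna,review}. On a Bethe lattice of coordination number $z$, the major loop, the avalanche sizes, the minor loops and the nested loops that lead to demagnetization are known exactly~\cite{shukla1,dhar,sabha,shukla2,colaiori}. With Gaussian fields the major loop can have a jump only if $z\ge4$~\cite{dhar,handford1,diana}. Jumps at $z=3$ have been produced by allowing pairs of spins to flip together~\cite{illa} or by coupling two layers~\cite{handford2}. All these solutions begin at saturation. Shukla and Kharwanlang~\cite{sk} treated an initial state with a random fraction $f$ of up spins, but these spins are pinned throughout the cycle, and the free spins still begin at saturation. We know of no solution for the loops when all the initial spins are free.

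Here we remove the pinning. We derive recursion relations that give the magnetization after any finite field history. The initial configuration may be any prescribed one, or it may be random and correlated with the field at each site. The relations are exact for the two extreme ways of first relaxing the configuration, and give sharp bounds for every other way. We also show that, wherever the saturation equation has a unique root, all initial states and all orders of relaxation merge with the major loop after a field change of $2J$. Finally we prove that for $z=3$ a suitable metastable initial state gives a jump in the magnetization, with Gaussian fields and the usual single-spin-flip dynamics.

\section{The Model}

The spins $S_i=\pm1$ occupy the sites of an infinite tree of coordination number $z$, with energy
\be
H=-J\sum_{\langle ij\rangle}S_iS_j-\sum_i(h_i+h)S_i ,\qquad J>0 .
\ee
The $h_i$ are independent and have a common density $\phi$. We write $s_i=(1+S_i)/2$, and $n_i$ for the number of up neighbors of $i$. The net field at $i$ is non-negative when $n_i\ge\theta_i(h)$, where
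\be
\theta_i(h)=\left\lceil\frac{zJ-h_i-h}{2J}\right\rceil ,\qquad
p_m(h)=\Pr[\theta_i(h)\le m]=\int_{(z-2m)J-h}^{\infty}\phi(\eta)\,d\eta .
\ee
Note that $\theta_i(h+2J)=\theta_i(h)-1$. A down spin is unstable if $n_i\ge\theta_i$, and an up spin is unstable if $n_i<\theta_i$. The dynamics flips unstable spins. The system starts at applied field $b$ in a configuration $x=\{x_i\}$, $x_i\in\{0,1\}$. We take the pairs $(x_i,h_i)$ to be independent from site to site, and put
\be
f_i(\eta)=\Pr[x_i=1\mid h_i=\eta].
\ee
A prescribed configuration has each $f_i$ equal to $0$ or $1$. By conditioning on $x$, this covers every initial state that is independent of the fields.

Configurations are compared site by site. The up sweep $U_h$ flips all unstable down spins at field $h$, round after round, and takes the limit. Thus $U_hs$ is the smallest configuration above $s$ with no unstable down spin. The down sweep $D_hs$ is likewise the largest configuration below $s$ with no unstable up spin. Both sweeps preserve the order of configurations, which is the no-passing property~\cite{sethna,middleton}.

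The configuration $x$ generally has unstable spins of both signs, so its relaxation is not Abelian. However, every stable state $y$ reached from $x$ at field $b$ satisfies
\be
U_bD_bx\le y\le D_bU_bx ,\label{env}
\ee
and both bounds are stable states reached from $x$. For finite networks this is known in game theory~\cite{arditti,neary}, and the proof carries over. If $s\le U_bx$, a down spin that is unstable in $s$ must be up in $U_bx$. Together with the mirror argument, this shows that no flip can leave the interval $D_bx\le s\le U_bx$. A stable state in this interval obeys (\ref{env}), by the definition of the sweeps. The state $U_bD_bx$ is stable because upward flips never make an up spin unstable, and similarly for $D_bU_bx$. For random sequential updating of the infinite lattice, the lower limit of $s$ at long times has no unstable down spin and the upper limit has no unstable up spin. Hence (\ref{env}) holds for both limits.

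If $x$ has unstable spins of at most one sign, the two bounds coincide. In particular, a monotone change of the field from a stable state is a single sweep, whatever the order of flips. The two extreme relaxations, followed by any field history, are therefore finite sequences of sweeps. Since sweeps preserve order, they bound the response of every other relaxation at all later times. It remains to solve an arbitrary sequence of sweeps.

\section{Hysteresis on a Bethe Lattice}

Let there be $k$ sweeps, at fields $H_1,\ldots,H_k$. Put $\epsilon_t=0$ if sweep $t$ is upward and $\epsilon_t=1$ if it is downward, so that only spins with value $\epsilon_t$ can flip in it. Cut the bond $ij$, and call the part containing $i$ the branch $ij$. The other $z-1$ neighbors $c$ of $i$ are its children. We say that the branch is driven by the binary word $\tau$ if it starts from $x$ and spin $j$ is held at $\tau_t$ throughout sweep $t$. Let $M^t_{ij}(\tau)$ be the value of spin $i$ after sweep $t$, when the drive is $(\tau_1,\ldots,\tau_{t-1},\epsilon_t)$. For a word of length $k-1$ define
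\be
\mu_k(u|\tau)=\Pr\left[M^t_{ij}(\tau)=u_t,\ t=1,\ldots,k\right].
\ee
Conditioning on the history of a neighbor is the idea of the dynamic cavity method~\cite{neri,kanoria}. Here a complete sweep, however long it takes, costs one binary digit.

Let $A_t(s,n)=s$ if $s\ne\epsilon_t$, and $A_t(s,n)=\one[n\ge\theta_i(H_t)]$ if $s=\epsilon_t$. For a vector of integers $N$, consider the conditions
\be
\omega_0=x_i,\qquad \omega_t=A_t(\omega_{t-1},N_t+\tau_t),\qquad u_t=A_t(\omega_{t-1},N_t+\epsilon_t).\label{rule}
\ee
Let $K(\omega,u|N,\tau)$ be the probability, over $(x_i,h_i)$, that they hold for $\omega_1,\ldots,\omega_{k-1}$ and $u_1,\ldots,u_k$. For each value of $x_i$ they confine $h_i$ to an interval. So $K$ is the sum of an integral of $f_i\phi$ and an integral of $(1-f_i)\phi$.

Our main result is the following. {\it If $f_i(\eta)=f(\eta)$ at all sites, then $\mu_k$ is the limit, as $n\to\infty$, of the recursion}
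\be
\mu_k^{n+1}(u|\tau)=\sum_{\omega}\sum_{u^1,\ldots,u^{z-1}}K\Big(\omega,u\,\Big|\sum_cu^c,\tau\Big)\prod_{c=1}^{z-1}\mu_k^{n}(u^c|\omega),\label{main}
\ee
{\it started from}
\be
\mu_k^0(u|\tau)=\mu_{k-1}(u_1,\ldots,u_{k-1}|\tau_1,\ldots,\tau_{k-2})\,\delta_{u_k,\epsilon_k},\qquad\mu_0=1.\label{start}
\ee
{\it The magnetization after the last sweep is}
\be
m=\sum_{\omega_1,\ldots,\omega_k}(2\omega_k-1)\sum_{u^1,\ldots,u^z}K_0\Big(\omega\,\Big|\sum_cu^c\Big)\prod_{c=1}^{z}\mu_k(u^c|\omega_1,\ldots,\omega_{k-1}),\label{mag}
\ee
{\it where $K_0(\omega|N)$ is the probability that $\omega_t=A_t(\omega_{t-1},N_t)$ for all $t\le k$, with $\omega_0=x_i$. For site-dependent $f_i$ the same formulas hold, with a separate $\mu_k$ for each branch, and give each $\langle S_i\rangle$.} In the homogeneous case this is a closed polynomial system with at most $2^{2k-1}$ unknowns.

The proof has three steps. First, let $\omega_t$ be the actual value of spin $i$ after sweep $t$ in the branch $ij$ driven by $\tau$. We claim that each child branch evolves as if driven by $\omega$, and that $\omega$ and $u_t=M^t_{ij}(\tau)$ obey (\ref{rule}) with
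\be
N_t=\sum_cM^t_{ci}(\omega).\label{Nt}
\ee
We use induction on $t$, and by symmetry we may take sweep $t$ to be upward. If $\omega_{t-1}=1$, spin $i$ stays up and the claim is immediate. Otherwise let $y^0$ and $y^1$ be the configurations obtained by holding $i$ at $0$ and at $1$ and sweeping the child branches. The true result is at least $y^0$. If $i$ is stable in $y^0$, which means $N_t+\tau_t<\theta_i(H_t)$, then $y^0$ has no unstable down spin and is the result. If not, $i$ must turn up, so the result is at least $y^1$. It equals $y^1$, which has no unstable down spin. Replacing $\tau_t$ by $\epsilon_t$ gives the formula for $u_t$. The same argument applies to a central site with $z$ children and no drive.

The second step selects the correct solution of these relations. Keep $M^1,\ldots,M^{k-1}$ at their true values. Define iterates $M^{k,n}$ from (\ref{rule}) and (\ref{Nt}), starting with $M^{k,0}=\epsilon_k$ on all branches and for all words. For an upward sweep the iterates increase and are bounded by $M^k$. Conversely, if spin $i$ is up after $n$ rounds of the last sweep, with $j$ held down, then $M^{k,n+1}_{ij}=1$. This is clear for $n=0$. If $i$ turns up in round $n\ge1$, at least $\theta_i(H_k)$ of its children were up after $n-1$ rounds, during which $i$ was down. By induction these children have $M^{k,n}_{ci}(\omega)=1$, and the assertion follows. Every spin that turns up does so in a finite round, so $M^{k,n}\to M^k$.

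The third step takes averages. The sum $N_t$ involves only $\omega_1,\ldots,\omega_{t-1}$. Hence a given word $\omega$ is the actual history of $i$ if and only if it satisfies (\ref{rule}) with $N$ evaluated along that same word. For a fixed word, the vectors $(M^1_{ci},\ldots,M^{k-1}_{ci},M^{k,n}_{ci})$ depend on disjoint branches. They are independent of each other and of $(x_i,h_i)$. Summing over words shows that their laws obey (\ref{main}) and (\ref{start}), and the same sum at the central site gives (\ref{mag}). This completes the proof.

We now write out the first ascending curve from the state $U_bD_bx$. For $h\ge b$ the configuration is $U_hU_bD_bx=U_hD_bx$, so $k=2$. Put $X=M^1$ and $Y=M^2(0)$, and let $V$ be the value of spin $i$ after the down sweep with $j$ held down. Then (\ref{rule}) reads
\be
\begin{split}
X_{ij}&=x_i\one\Big[1+\sum_cX_{ci}\ge\theta_i(b)\Big],\qquad V_{ij}=x_i\one\Big[\sum_cX_{ci}\ge\theta_i(b)\Big],\\
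Y_{ij}&=\max\Big\{V_{ij},\ \one\Big[\sum_cY_{ci}\ge\theta_i(h)\Big]\Big\},
\end{split}\label{XY}
\ee
where $X$ is the largest solution and $Y$ the smallest. The probability $\xi$ that $X=1$ is the largest root in $[0,1]$ of
\be
\xi=\sum_{l=0}^{z-1}\binom{z-1}{l}\xi^l(1-\xi)^{z-1-l}\int_{(z-2l-2)J-b}^\infty f(\eta)\phi(\eta)\,d\eta .\label{xi}
\ee
The variables $X$ and $Y$ see the same random fields, and we need their joint law. Let $v=\Pr[X=0,Y=0]$ and $w=\Pr[X=1,Y=0]$. The probability $\Pi_d(l,m)$ that $d$ branches have $\sum X=l$ and $\sum Y=m$ is the coefficient of $\zeta_1^l\zeta_2^m$ in
\[
\left[v+w\zeta_1+(1-\xi-v)\zeta_2+(\xi-w)\zeta_1\zeta_2\right]^d .
\]
Let $C_{l,m}=\Pr[x_i=1,\ \theta_i(b)\le l,\ \theta_i(h)>m]$. For constant $f$ it equals $f\max\{p_l(b)-p_m(h),0\}$. Averaging (\ref{XY}) gives
\be
\begin{split}
v&=\sum_{l,m}\Pi_{z-1}(l,m)\left[1-p_m(h)-C_{l+1,m}\right],\\
w&=\sum_{l,m}\Pi_{z-1}(l,m)\left[C_{l+1,m}-C_{l,m}\right].
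\end{split}\label{vw}
\ee
On the rectangle $[0,1-\xi]\times[0,\xi]$ the right sides increase with $v$ and $w$ and decrease with $h$. We need the largest solution, reached by iteration from $(1-\xi,\xi)$. The magnetization is
\be
m(h)=1-2\sum_{l,m}\Pi_z(l,m)\left[1-p_m(h)-C_{l,m}\right].\label{m2}
\ee
The ascending curve from the other extreme state is the case $U_hD_bU_bx$ of (\ref{main}). Each field reversal adds one sweep, whether or not the resulting loops are nested.

The pinned model of Ref.~\cite{sk} is the special case in which $x_i=1$ and $h_i=+\infty$ with probability $f$, and $x_i=0$ otherwise. For one up sweep, $Q=\Pr[M^1=0]$ then obeys $Q=(1-f)\gamma(Q)$, where
\be
\gamma(Q)=\sum_{m=0}^{z-1}\binom{z-1}{m}(1-Q)^mQ^{z-1-m}[1-p_m(h)].\label{gamma}
\ee
This is equation (4) of that paper, and $Q=\gamma(Q)$ is the saturation equation of Ref.~\cite{dhar}.

Far enough from the starting field, the initial state drops out. {\it Let $y$ be any state stable at $b$, with any dependence on the random fields, and let $h\ge b+2J$. If $Q=\gamma(Q)$ has only one root in $[0,1]$, then with probability one $U_hy$ coincides, spin by spin, with the state on the ascending major loop.} Shukla~\cite{shukla2} found the corresponding rule for a reversal from the major loop.

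To prove this, let $Y^+$ and $Y^-$ be the limits of the iteration $Y_{ij}=\one[\sum_cY_{ci}\ge\theta_i(h)]$ from $1$ and from $0$. Let $s^\pm_i$ be given by the same formula with all $z$ neighbors in the sum. Then $s^-$ is the state on the major loop, so $s^-\le U_hy$. An up spin of $y$ has at least $\theta_i(b)-1\ge\theta_i(h)$ up neighbors other than $j$. Hence the iteration from $1$ preserves $y_i\le Y_{ij}$, and $y\le s^+$. If $s_i^+=0$, then $Y^+_{ic}=0$ and so $s_c^+=Y^+_{ci}$ for each neighbor $c$. This gives $n_i(s^+)<\theta_i(h)$, so $s^+$ has no unstable down spin. Therefore $U_hy\le s^+$. The probabilities that $Y^+$ and $Y^-$ vanish are both roots of $Q=\gamma(Q)$. If the root is unique, $s^+=s^-$ with probability one.

For $z\le3$ and everywhere positive $\phi$, the polynomial $\gamma$ is at most quadratic, with $\gamma(0)>0$ and $\gamma(1)<1$. The root is then unique at every field, and the curve beyond $b+2J$ is known exactly for every initial state and every order of relaxation.

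\section{Comparison of Initial States}

We now ask whether the first ascending curve can have a jump, taking $\phi$ positive everywhere. For $z=2$ it cannot. The spins with $\theta_i(h)\notin\{1,2\}$ are insensitive to their neighbors and cut the chain into finite pieces, whose thresholds are almost surely constant near any given $h$. For $z=3$ the answer depends on how the initial spins are correlated with the fields.

{\it Let $z=3$, and let every $f_i(\eta)$ be a nondecreasing function of $\eta$. Then the mean value of each spin in $U_hD_bx$ is continuous for $h\ge b$.} This includes every initial configuration that is independent of the fields.

It is enough to show that, for fixed $h$, the equation for $Y$ in (\ref{XY}) has almost surely only one solution. Indeed, the limits of $Y$ as the field tends to $h$ from either side solve that equation, because each threshold is almost surely constant near $h$. Put $Z=1-Y$ and label the children $1$ and $2$. Then $Z=(1-V)G$, where
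\be
G=\one[\theta\ge3]+\one[\theta=2](Z_1+Z_2-Z_1Z_2)+\one[\theta=1]Z_1Z_2\label{G}
\ee
and $\theta=\theta_i(h)$. Let $Z^+$ and $Z^-$ be the limits of iteration from $1$ and from $0$. All solutions lie between them, and each $Z^\pm_{ij}$ depends only on the branch $ij$. Write $\alpha=p_1(h)-p_0(h)$ and $\beta=p_2(h)-p_1(h)$.

Suppose first that $\alpha\ge\beta$. Then $\gamma$ is convex and $\gamma(1)<1$, so its fixed point $Q^*$ has $\gamma'(Q^*)<1$. Dropping the factor $1-V$ shows that $\langle Z^+\rangle\le Q^*$ on every branch. If the children have means $Q_1,Q_2\le Q^*$, then
\[
\langle G\rangle=1-p_2+\beta(Q_1+Q_2)+(\alpha-\beta)Q_1Q_2 ,
\]
and each partial derivative is at most $\gamma'(Q^*)/2$. Since $Z^+-Z^-\le G(Z^+)-G(Z^-)$, the supremum of $\langle Z^+-Z^-\rangle$ over branches is at most $\gamma'(Q^*)$ times itself. It therefore vanishes.

Suppose next that $\alpha<\beta$. Attach to each branch the vectors $r^\pm=(v^\pm,w^\pm)$ belonging to $Z^\pm$. By (\ref{G}) they obey a relation
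\be
r=r_0+L_1r_1+L_2r_2+B(r_1,r_2),
\ee
with $L_1,L_2$ linear and $B$ bilinear. Call a function $\ell$ on $\{0,1\}$ admissible if $\ell(0)\ge\ell(1)\ge0$. Write $r\succeq0$ if $\ell\cdot r=\ell(0)v+\ell(1)w\ge0$ for all admissible $\ell$. For such $\ell$, the conditional mean $g$ of $\ell(X)(1-V)$, given $h_i$, $X_1$ and $X_2$, is non-negative and nonincreasing in all three arguments. This is where the assumption on $f_i$ enters. It has two consequences.

The first is that $B(r_1,r_2)\preceq0$ for vectors with non-negative components. The coefficients of $\ell\cdot B$ are $\int_{\theta=1}g\phi-\int_{\theta=2}g\phi$. They are not positive, because the interval $\theta=2$ lies to the left of the interval $\theta=1$ and has the larger probability. The second is that the linear maps $\Lambda_1=L_1+B(\cdot,r_2^+)$ and $\Lambda_2=L_2+B(r_1^-,\cdot)$ preserve $\succeq$. The coefficients of $\ell\cdot\Lambda_1$ are averages of $g\,(G|_{Z_1=1}-G|_{Z_1=0})$ at fixed $X_1$, and so form an admissible function of $X_1$. The same holds for $\Lambda_2$.

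Put $\Delta=r^+-r^-$, $e=(1,0)$ and $\kappa=1-p_3(h)>0$. A site with $\theta\ge4$ has $X=0$ and $Z=1$. Hence $\kappa e\preceq r_0\preceq r^-\preceq e$. Also
\be
\Delta=\Lambda_1\Delta_1+\Lambda_2\Delta_2,\qquad
\Lambda_1r_1^-+\Lambda_2r_2^-=r^--r_0+B(r_1^-,r_2^+)\preceq(1-\kappa)r^- .
\ee
So if $\Delta\preceq t\,r^-$ on all branches, then $\Delta\preceq(1-\kappa)t\,r^-$ on all branches. Starting from $\Delta\preceq e\preceq r^-/\kappa$ and repeating, we obtain $\Delta\preceq0$. Thus $Z^+=Z^-$ almost surely, and continuity is proved.

The conclusion fails if the initial spins oppose the random fields. {\it Let $z=3$ and $b=0$, and let the fields be Gaussian with mean zero and variance $\sigma^2$. Fix $\rho$ with}
\be
\frac12<\rho<\frac9{13},\label{range}
\ee
{\it and let $x_i=1$ exactly when $h_i<\sigma\Phi^{-1}(\rho)$, where $\Phi$ is the standard normal distribution function. For all sufficiently small $\sigma>0$, the ascending curve from the metastable state $U_0D_0x$ has a jump at a field $J-O(\sigma)$. The size of the jump is bounded below independently of $\sigma$.}

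To prove this, put $h=J-\delta\sigma$ and $\lambda=2\Phi(\delta)-1$, and let $\sigma\to0$ at fixed $\delta$. Outside an event of vanishing probability, $\theta_i(0)=2$, while $\theta_i(h)$ equals $2$ if $h_i<\delta\sigma$ and $1$ otherwise. The coefficients of (\ref{xi}) and (\ref{vw}) therefore converge. Equation (\ref{xi}) becomes $\xi=\rho(2\xi-\xi^2)$. Its largest root $\xi=2-1/\rho$ is simple, so it is the limit of the root at finite $\sigma$. Condition (\ref{range}) means $0<\xi<5/9$.

Let $F_v$ and $F_w$ be the limits of the right sides of (\ref{vw}), and put $Q=v+w$. If $\lambda\ge2\rho-1=\rho\xi$, the initially up spins all have $\theta_i(h)=2$. Then $C_{l,m}=\rho$ for $l\ge2$, $m\le1$, and $C_{l,m}=0$ otherwise. This gives
\be
\begin{split}
F_w-w&=2\rho v(\xi-w)-\rho\xi w,\\
F_v+F_w-Q&=\lambda Q(1-Q)-\rho(2\xi w-w^2).
\end{split}
\ee
Call $(v,w)$ a subsolution if the right sides of (\ref{vw}) are at least $v$ and $w$. By monotonicity, the physical solution lies above every subsolution. We have $F_w\ge w$ exactly when $w\le W(v)=2\xi v/(\xi+2v)$, and $F_v$ increases with $w$. At $w=W(v)$,
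\be
F_v-v=Q(1-Q)[\lambda-R(v)],\qquad
R(v)=\frac{4\rho\xi^2(\xi+v)}{(3\xi+2v)\,[\xi+(2-3\xi)v-2v^2]} .\label{R}
\ee
Thus there is no subsolution with a given $v>0$ if $R(v)>\lambda$. If $R(v)<\lambda$, taking $w$ slightly below $W(v)$ gives a subsolution with both inequalities strict. Now
\be
R(0)=\frac43\rho\xi<1,\qquad\frac{R'(0)}{R(0)}=\frac{9\xi-5}{3\xi}<0 .
\ee
We can therefore choose small numbers $0<v_1<v_2<v_3$ and a value $\lambda^*$ such that
\[
\rho\xi<R(v_3)<\lambda^*<R(v)<1\qquad\mbox{for }v_1\le v\le v_2 .
\]
Let $h^*=J-\delta^*\sigma$ be the field corresponding to $\lambda^*$. At this field the limiting equations have a strict subsolution with $v=v_3$, and no subsolution with $v_1\le v\le v_2$.

At $h=J$, where $\lambda=0$, they have no subsolution with $v>0$. There $F_v+F_w=Q-\Pr[V=1,G=1]$, and half of all sites have $x_i=1$ and $\theta_i(h)=2$. If $w>0$, the subtracted probability is at least $w^2/2$. If $w=0$, then $F_w\ge\xi v>0$ and hence $F_v<v$.

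Each of these statements is a strict inequality between continuous functions on a compact set, once we restrict the last one to $v\ge v_1$. They persist for all sufficiently small $\sigma>0$. For such $\sigma$ we conclude that $v(h^*)\ge v_3$ and $v(J)<v_1$. Moreover, the solution at any $h\ge h^*$ is a subsolution at $h^*$, so $v(h)$ never lies in $[v_1,v_2]$. The nonincreasing function $v(h)$ must jump across this interval at some field between $h^*$ and $J$.

It remains to pass from $v$ to the magnetization. Two neighbors $i$ and $j$ are both up after the down sweep exactly when $X_{ij}=X_{ji}=1$, as one sees by joining the two driven branches. If both are down at the end, both branches were driven by $(0,0)$, so $Y_{ij}=Y_{ji}=0$. Conversely, suppose that $Y_{ij}=Y_{ji}=0$ and that one spin, say $j$, is down after the down sweep. The other then has the value $V_{ij}\le Y_{ij}=0$. The two branches, each swept upward with the other end held down, together have no unstable down spin, so both spins stay down. The probability that both ends of a bond are down is therefore
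\be
Q^2-w^2=v^2+2vw .
\ee
Since $w$ is also nonincreasing in $h$, this probability drops by at least $v_2^2-v_1^2$ at the jump. The drop is at most twice the probability that a given spin flips, which is the jump in $m$. Hence the magnetization jumps by at least $v_2^2-v_1^2$, as claimed.

The value $9/13$ marks the end of the turning point in the limiting curve $\lambda=R(v)$. By (\ref{R}), $R'(v)$ has the sign of
\be
\xi^2(9\xi-5)+8\xi(3\xi-1)v+4(6\xi-1)v^2+8v^3 ,
\ee
which is positive for all $v>0$ when $\xi\ge5/9$. The jump also disappears at strong disorder. The partial derivatives of $\langle G\rangle$ never exceed $\max(\alpha,\beta)$. So the first uniqueness argument applies to any $f(\eta)$ when $\max(\alpha,\beta)<1/2$, which holds at all fields if $\sigma\ge1.5J$. For each $\rho$ in (\ref{range}), the values of $\sigma$ that give a jump thus have a positive, finite supremum.

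\section{Concluding Remarks}

The zero-temperature RFIM on a Bethe lattice remains exactly solvable when its initial spins are not pinned. The new ingredient is the joint law of the responses of a branch in successive sweeps. The chain shows this in the simplest form. For $z=2$, constant $f$ and $b\le h\le b+2J$, equations (\ref{xi}) and (\ref{vw}) are linear:
\be
\begin{split}
\xi&=\frac{fp_1(b)}{1-f[p_2(b)-p_1(b)]},\\
1-p_1(h)&=[1-p_1(h)+p_0(h)](v+w)+C_{1,0}\,w,\\
\xi\,C_{2,1}&=\{1-f[p_1(h)-p_1(b)]\}\,w-C_{1,0}\,v .
\end{split}
\ee
Here $C_{1,0}=f[p_1(b)-p_0(h)]$ and $C_{2,1}=f[p_2(b)-p_1(h)]$. With (\ref{m2}) they give the curve in closed form. The coefficients $C_{1,0}$ and $C_{2,1}$ vanish at $h=b+2J$, where the curve joins the major loop.

The rule that a jump requires $z\ge4$ depends on the initial state. When all metastable initial states are admitted, the smallest coordination number that allows a jump with Gaussian fields is three.

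Two limitations should be stated. If $x$ has unstable spins of both signs and is first relaxed in random sequential order, we have the exact curve only where it has merged with the major loop. Elsewhere we have the bounds that follow from (\ref{env}), which cannot be improved without specifying the order. Also, our proofs concern the infinite tree. We have not proved convergence on finite random graphs, and we report no simulations.

\end{document}
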